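\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cost}{\mathit{cost}}
\newcommand{\SC}{\mathit{SC}}
\newcommand{\gain}{\mathit{gain}}
\newcommand{\ex}{\mathit{ex}}

\title{The Price of Anarchy of Degree-Price\\ Network Creation Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{plain}
\maketitle

\begin{abstract}
In the \emph{degree-price network creation game}, each of $n$ players buys links in order to be close to all the others, and a link costs as much as the number of other neighbors of the node it leads to. In the \emph{$k$-local} version, a player can only link to nodes at distance at most $k$. Chauhan, Lenzner, Melnichenko and Molitor introduced these games and showed that the \emph{Price of Anarchy} (PoA) is bounded by a constant for $k\ge 4$. For their main local model, $k=2$, they could only bound the PoA and the diameter of equilibria by $O(\sqrt n)$.
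We prove that both quantities are bounded by constants for every $k\ge 2$. The diameter is at most $7$ for $k=2$ and at most $5$ for $k=3$, and both values are attained when links can only be added. The PoA is at most $4$ for $k=2$ and at most $5/2$ for $k=3$. For $k\ge 4$, and for the unrestricted game, it is \emph{exactly} $3/2$. Finally, for an arbitrary nondecreasing price function, we show that $2$-local additions force a bounded diameter if and only if the price grows at most linearly with the degree.
\end{abstract}

\section{Introduction}
Many networks have no designer. Their links are set up by the participants, each of whom weighs the price of a link against the shorter routes it provides. In a social network this price is far from uniform, since a popular person is harder to befriend than an unknown one, and new links usually join people who already have a common acquaintance. It is then natural to ask whether such short-range and selfish decisions are enough to produce a small and efficient network. We study this question in the framework of \emph{network creation games} (NCGs), due to Fabrikant \emph{et al.}~\cite{FLM03}.

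\paragraph{Definition of the NCG.}
There is a set $V$ of $n$ players. Player $u$ selects a set $S_u\subseteq V\setminus\{u\}$ and buys an undirected edge to each member of it. If $G(S)$ denotes the graph formed by all the purchases, then $u$ pays
\[
\alpha\,|S_u|+\sum_{w\in V}d_{G(S)}(u,w),
\]
where $\alpha>0$ is the price of an edge. The inefficiency of pure \emph{Nash Equilibria} (NE) is measured by the \emph{Price of Anarchy} (PoA). Demaine \emph{et al.}~\cite{DHM12} bounded it by $2^{O(\sqrt{\log n})}$ and conjectured that it is constant. This was recently disproved by Alimi \emph{et al.}~\cite{ABGL26}, shortly after Schlegel~\cite{Sch26} had shown that the PoA is unbounded when players pay for their maximum distance.

\paragraph{Further NCG models.}
Some variants dispense with $\alpha$, for instance by allowing only edge swaps~\cite{ADH13}. Others restrict a player to its vicinity, either in what it knows~\cite{BGLP16} or in what it can buy~\cite{CL15}. Chauhan \emph{et al.}~\cite{CLMM17} combined the two directions. In their \emph{degree-price} game, called degNCG, the cost of $u$ is
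\begin{equation}\label{eq:cost}
\cost_u(S)=\sum_{v\in S_u}\big(\deg_{G(S)}(v)-1\big)+\sum_{w\in V}d_{G(S)}(u,w).
\end{equation}
In the $k$-local game deg$k$NCG, a player can only buy edges towards nodes currently within distance $k$. In the \emph{add-only} game deg$k$AOG, it is moreover unable to remove edges.

For degNCG, and for deg$k$NCG with $k\ge4$, they proved that equilibria have diameter at most $3$ and that the PoA is $O(1)$. The constant given by their argument is asymptotically $5$. For $k=2$, the local model on which they focus, they obtained an upper bound of $O(\sqrt n)$ on both the diameter and the PoA. Their examples have diameter $4$ in deg2NCG and $5$ in deg2AOG, and they give no nontrivial lower bound on the PoA of deg$k$NCG. We are not aware of any later improvement. Thus it was open whether the PoA stays constant when players only link to neighbors of their neighbors.

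\paragraph{Our results.}
We answer this question in the affirmative, and we determine the PoA of the unrestricted game. More precisely (see Table~\ref{tab:results}), we show that

\begin{enumerate}
\item[(i)] every equilibrium has diameter at most $7$ for $k=2$, and at most $5$ for $k=3$; these bounds only use edge additions, and they are tight for deg$k$AOG;
\item[(ii)] the PoA of deg$k$NCG is at most $4$ for $k=2$, at most $5/2$ for $k=3$, and at least $3/2$ for every $k$; it is exactly $3/2$ for $k\ge 4$ and for degNCG;
\item[(iii)] if the price is any nondecreasing function $p$ of the degree, then the equilibria of the $2$-local add-only game have bounded diameter if and only if $p(x)=O(x)$, and in this case the $2$-local game with deletions has constant PoA.
\end{enumerate}

\begin{table}
\begin{center}
\begin{tabular}{|l||c|c|c|}
\hline
$k$ & $2$ & $3$ & $\ge 4$, or unrestricted\\
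\hline\hline
Diameter, from \cite{CLMM17} & $O(\sqrt n)$ & $O(\sqrt n)$ & $\le 3$\\
Diameter, this paper & $\le 7$ & $\le 5$ & \\
\hline
PoA, from \cite{CLMM17} & $O(\sqrt n)$ & $O(\sqrt n)$ & $O(1)$\\
PoA, this paper & $\in[3/2,\,4]$ & $\in[3/2,\,5/2]$ & $=3/2$\\
\hline
\end{tabular}
\end{center}
\caption{Previous and new bounds for deg$k$NCG.}
\label{tab:results}
\end{table}

Like the $O(\sqrt n)$ bound of~\cite{CLMM17}, our diameter bounds add up equilibrium conditions along a shortest path. The new point is that the neighbors which make one shortcut expensive also make the other shortcuts valuable. To bound the cost of a player, we let it link to a maximal set of pairwise distant nodes, which dominates a power of the graph and has disjoint balls. This device comes from Demaine \emph{et al.}~\cite{DHM12}, and Bil\`o, Gual\`a and Proietti~\cite{BGP11} used it to bound the purchases of players that have a distance constraint. With degree prices, disjointness makes the links pay for themselves. Our lower bound on the PoA uses a finite plane, as earlier constructions of equilibria do~\cite{AEE06,BGP11}. It accounts for dropped and new links separately, in the manner of~\cite{ABGL26}.

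Section~\ref{sct:definitions} fixes the notation, and Section~\ref{sct:preliminary} collects three lemmas. Sections~\ref{sct:diameter} and~\ref{sct:poa} deal with the diameter and the PoA, respectively, and Section~\ref{sct:general} treats general prices. Section~\ref{sct:conclusions} states what remains open.

\section{Problem Definition}\label{sct:definitions}

\paragraph{Graph terminology.}
Graphs are simple and undirected. We write $d_G(u,v)$ for the distance in $G$, $N_G(v)$ for the set of neighbors of $v$, and $\deg_G(v)=|N_G(v)|$. For a set $Y$ of nodes, $N_G(Y)=\bigcup_{y\in Y}N_G(y)$. The subscript is omitted when the graph is clear. The graph $G-u$ is obtained by deleting the node $u$.

For two distinct non-adjacent nodes $u,v$ of a connected graph, let
\[
\gain(u,v)=\sum_{w\in V}\max\{0,\;d(u,w)-d(v,w)-1\}.
\]
This is the amount by which the edge $uv$ would reduce the sum of the distances from $u$. When $d(u,v)=2$, we have $\gain(u,v)=|A(u,v)|$, where
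\[
A(u,v)=\{w\in V \mid d(u,w)=d(v,w)+2\}.
\]

\paragraph{Problem statements.}
We assume $n\ge 3$. As in~\cite{CLMM17}, every edge of a strategy profile $S$ is bought by exactly one of its endpoints. We only consider equilibria in which $G(S)$ is connected, since otherwise all costs are infinite. Buying an edge that the other endpoint already owns leaves the graph unchanged and has nonnegative price, so such moves can be ignored.

Let $2\le k\le\infty$. In deg$k$NCG, player $u$ has cost~(\ref{eq:cost}) and may replace $S_u$ by any set of other nodes at distance at most $k$ from $u$ in $G(S)$. The case $k=\infty$ is degNCG. In deg$k$AOG the new set must also contain $S_u$. A profile is a NE if no permitted replacement strictly lowers the cost of the player that makes it. Every NE of deg$k$NCG is a NE of deg$k$AOG, and also of deg$k'$NCG for $2\le k'\le k$.

The \emph{social cost} of $S$ is $\SC(S)=\sum_{u}\cost_u(S)$. The PoA is the supremum, over all $n$ and all NE with $n$ players, of the ratio between the social cost of the NE and the minimum social cost.

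\section{Preliminary results}\label{sct:preliminary}

We start with the social optimum, which was identified in~\cite{CLMM17}. We include a proof for completeness.

\begin{lemma}\label{lm:opt}
The minimum social cost is $2(n-1)^2$.
\end{lemma}
\begin{proof}
A star whose center buys all the edges has this cost. In a connected graph with $m$ edges the distances add up to at least $2n(n-1)-2m$, so it suffices to show that the prices add up to at least $2(m-n+1)$. This is clear for a path and for a cycle. Any other connected graph has a node of degree at least $3$. An edge bought towards such a node costs at least $2$. For a node of degree $1$ or $2$, the prices of the edges bought towards it fall short of $2$ by at most $2$ in total. Hence the prices add up to at least $2m-2(n-1)$. \qed
\end{proof}

We call a connected graph \emph{$k$-saturated} if $\gain(u,v)\le\deg(v)$ whenever $2\le d(u,v)\le k$.

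\begin{lemma}\label{lm:saturated}
A profile $S$ is a NE of deg$k$AOG if and only if $G(S)$ is $k$-saturated. In particular, the graph of every NE of deg$k$NCG is $k$-saturated.
\end{lemma}
\begin{proof}
Suppose that $u$ adds edges towards a set $Z$ of non-neighbors. It pays $\sum_{v\in Z}\deg(v)$ for them, and the prices of its old edges do not change. Its distance to $w$ becomes $\min\{d(u,w),\,1+\min_{v\in Z}d(v,w)\}$. So it saves at most $\sum_{v\in Z}\gain(u,v)$, with equality when $|Z|=1$. \qed
\end{proof}

A sequence $y_0,\dots,y_t$ of nodes is a \emph{chain} if $d(y_i,y_l)=2|i-l|$ for all $i,l$. A graph of diameter at least $2t$ contains one: take every other node of a shortest path. A node is adjacent to at most two members of a chain, and if it is adjacent to two, they are consecutive. The next lemma says that a neighbor of the chain benefits from almost every shortcut pointing towards it.

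\begin{lemma}\label{lm:chain}
Let $y_0,\dots,y_t$ be a chain, and let $w$ be adjacent to $y_j$. For $1\le i\le t$ define
\[
\sigma_i=\begin{cases}
2-d(y_{i-1},w)+d(y_i,w) & \text{if $i\le j$,}\\
2-d(y_i,w)+d(y_{i-1},w) & \text{if $i>j$.}
\end{cases}
\]
Then the $\sigma_i$ are nonnegative integers whose sum is at most $2$. If $\sigma_i=0$, then $w\in A(y_{i-1},y_i)$ when $i\le j$, and $w\in A(y_i,y_{i-1})$ when $i>j$.
\end{lemma}
\begin{proof}
Nonnegativity is the triangle inequality, and the last statement is the definition of $A$. The sum telescopes to
\[
2t-\big(d(y_0,w)-1\big)-\big(d(y_t,w)-1\big)\le 2t+2-d(y_0,y_t)=2.
\]
\qed
\end{proof}

\section{Diameter of equilibria}\label{sct:diameter}

\subsection{Upper bounds}

\begin{theorem}\label{th:diam2}
Every $2$-saturated graph has diameter at most $7$.
\end{theorem}
\begin{proof}
Suppose not, and let $y_0,\dots,y_4$ be a chain. We consider the four shortcuts that point towards its middle, and set
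\[
A_1=A(y_0,y_1),\quad A_2=A(y_1,y_2),\quad A_3=A(y_3,y_2),\quad A_4=A(y_4,y_3).
\]
Since the graph is $2$-saturated,
\begin{equation}\label{eq:four}
|A_1|+|A_2|+|A_3|+|A_4|\le \deg(y_1)+2\deg(y_2)+\deg(y_3).
\end{equation}
Let $\ell(w)$ and $r(w)$ be the contributions of a node $w$ to the left and to the right side of~(\ref{eq:four}). Thus $\ell(w)$ is the number of sets $A_i$ containing $w$, while $r(w)$ counts $1$ for each of $y_1,y_3$ adjacent to $w$, and $2$ if $y_2$ is adjacent to $w$.

We claim that $\ell(w)\ge r(w)$ for every $w$. This is trivial when $r(w)=0$. Up to reversing the chain, three cases remain, according to the neighbors of $w$ among $y_1,y_2,y_3$.
\begin{itemize}
\item \emph{Only $y_1$.} Here $r(w)=1$. By Lemma~\ref{lm:chain} with $j=1$, one of $\sigma_1,\sigma_3,\sigma_4$ is zero. Hence $w$ lies in one of $A_1,A_3,A_4$.
\item \emph{Only $y_2$.} Here $r(w)=2$. By Lemma~\ref{lm:chain} with $j=2$, at least two of the $\sigma_i$ are zero. Hence $\ell(w)\ge2$.
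\item \emph{Both $y_1$ and $y_2$.} Here $r(w)=3$. With $j=2$ we have $\sigma_2=2$, which forces $\sigma_1=\sigma_3=\sigma_4=0$. Hence $\ell(w)\ge3$.
\end{itemize}
Finally, $\ell(y_2)=4$ and $r(y_2)=0$. Summing over all nodes contradicts~(\ref{eq:four}). \qed
\end{proof}

\begin{theorem}\label{th:diam3}
Every $3$-saturated graph has diameter at most $5$.
\end{theorem}
\begin{proof}
Suppose that $d(u,u')=6$, and let $v$ be the middle node of a shortest path between $u$ and $u'$. Each neighbor $w$ of $v$ contributes at least $d(u,w)+d(u',w)-4\ge 2$ to $\gain(u,v)+\gain(u',v)$, and $v$ itself contributes $4$. So one of the two gains exceeds $\deg(v)$, a contradiction. \qed
\end{proof}

For $k\ge4$, every $k$-saturated graph has diameter at most $3$~\cite{CLMM17}. Indeed, if $d(u,v)=4$, the edge $uv$ brings $v$ and all of its neighbors closer to $u$.

By Lemma~\ref{lm:saturated}, these bounds hold for the equilibria of both deg$k$NCG and deg$k$AOG. They also apply to the dynamics of deg2AOG. From any connected network, and in any order of play, improving moves end in a network of diameter at most $7$. A constant bound was shown in~\cite{CLMM17} for one particular dynamics starting from a path.

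\subsection{Lower bounds}

We now show that neither of the two theorems can be improved.

\begin{theorem}\label{th:tight2}
There are arbitrarily large $2$-saturated graphs of diameter $7$.
\end{theorem}
\begin{proof}
We first rewrite the condition. For $d(u,v)=2$, let
\[
C(u,v)=\{x\in N(v)\mid d(u,x)\le 2\},\qquad F(u,v)=\{w\in A(u,v)\mid d(u,w)\ge4\}.
\]
The set $A(u,v)$ consists of $v$, the neighbors of $v$ outside $C(u,v)$, and $F(u,v)$. Hence $\gain(u,v)\le\deg(v)$ is equivalent to
\begin{equation}\label{eq:FC}
|F(u,v)|<|C(u,v)|.
\end{equation}
Since $C(u,v)$ is never empty, (\ref{eq:FC}) holds whenever $F(u,v)=\emptyset$.

Let $h\ge7$ and $r=h+4$. With indices $1\le i\le r$ and $1\le j\le h$, the graph has the eight layers
\[
\{s\},\ \ \{o\},\ \ \{a_i\},\ \ \{b_{ij}\},\ \ \{b'_{ij}\},\ \ \{a'_i\},\ \ \{o'\},\ \ \{s'\},
\]
numbered from $0$ to $7$. Its edges are those of the following cliques:
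\begin{itemize}
\item $\{s,o\}$ and $\{o,a_1,\dots,a_r\}$;
\item $\{a_i,b_{i1},\dots,b_{ih}\}$ for each $i$, and $\{b_{1j},\dots,b_{rj}\}$ for each $j$;
\item the primed copies of all the cliques above;
\item $\{b_{i1},\dots,b_{ih},b'_{i1},\dots,b'_{ih}\}$ for each $i$.
\end{itemize}
Every edge lies within a layer or joins consecutive layers, and the distance from $s$ to a node is the number of its layer. In particular $d(s,s')=7$. An edge joining two different layers among $2,\dots,5$ preserves the index $i$. Since exchanging primed and unprimed nodes is an automorphism, we only need to check~(\ref{eq:FC}) for unprimed $u$.

\smallskip\noindent\emph{Case $u=s$.} Then $v=a_i$ for some $i$. We have $F(u,v)=\{b'_{i1},\dots,b'_{ih},a'_i,o',s'\}$, of size $h+3$, while $|C(u,v)|=r=h+4$.

\smallskip\noindent\emph{Case $u=o$.} Then $v=b_{ij}$ for some $i,j$. We have $F(u,v)=\{a'_i,o',s'\}$, while $|C(u,v)|=h+r-1$.

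\smallskip\noindent\emph{Case $u=a_i$.} The nodes at distance at least $4$ from $u$ are $o'$, $s'$ and the $a'_l$ with $l\ne i$. So $|F(u,v)|\le r+1=h+5$. If $v=s$, then $F(u,v)=\emptyset$. If $v=b_{lj}$ with $l\ne i$, then $|C(u,v)|\ge h+r-1>h+5$. The only other possibility is $v=b'_{ij}$, and then $|C(u,v)|\ge 2h-1>h+5$.

\smallskip\noindent\emph{Case $u=b_{ij}$.} The only node at distance at least $4$ from $u$ is $s'$. So $F(u,v)$ is empty unless $v=a'_i$, in which case $|F(u,v)|=1$ and $|C(u,v)|\ge h$.

\smallskip
The graph is therefore $2$-saturated, and its diameter is $7$ by Theorem~\ref{th:diam2}. \qed
\end{proof}

\begin{theorem}\label{th:tight3}
There are arbitrarily large $3$-saturated graphs of diameter $5$.
\end{theorem}
\begin{proof}
Let $h\ge6$. Take cliques $V_0,\dots,V_5$ of sizes $1,2,h,h,2,1$, and join consecutive cliques completely. The diameter is $5$. By symmetry, it is enough to consider $u\in V_i$ and $v\in V_j$ with $j-i\in\{2,3\}$. Let $R=\sum_{l>j}|V_l|$. Then $\gain(u,v)$ is $1+R$ if $j-i=2$, and $1+|V_j|+2R$ if $j-i=3$. For $j=2,3,4,5$, the largest gain is thus $h+4$, $h+7$, $5$ and $2$, respectively. The degree of $v$ is $2h+1$, $2h+1$, $h+2$ and $2$, respectively, and so it is never smaller than the gain. \qed
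\end{proof}

\section{PoA for deg$k$NCG}\label{sct:poa}

\subsection{Upper bounds}

Throughout this subsection $S$ is a NE of deg$k$NCG, and $G=G(S)$. For a player $u$, let $B_u$ be the set of nodes other than $u$ at distance at most $k$ from it. Let $I_u$ be the set of players that buy an edge towards $u$, and let
\[
\ex(u)=\sum_{w\in V}\max\{0,\;d_G(u,w)-k\}.
\]

\begin{lemma}\label{lm:deviation}
Let $H=G-u$, and let $Y\subseteq B_u$ be an independent set such that every node of $B_u$ is within distance $2$ of $Y$ in $H$. Then
\[
\cost_u(S)\le 3(n-1)-2|Y|-|N_H(Y)|+\sum_{y\in Y\setminus I_u}\deg_H(y)+\ex(u).
\]
\end{lemma}
\begin{proof}
Let $u$ replace its strategy by $Y\setminus I_u$, which is a permitted move. The edge towards $y$ costs $\deg_H(y)$. In the new graph, the nodes of $Y$ are at distance $1$ from $u$, those of $N_H(Y)$ are within distance $2$, and those of $B_u$ are within distance $3$. For $w\notin B_u\cup\{u\}$, the last $d_G(u,w)-k$ edges of a shortest path of $G$ from $u$ to $w$ form a path of $H$ that starts in $B_u$. So $w$ is within distance $3+d_G(u,w)-k$. The new cost of $u$ is therefore at most the stated quantity, and it cannot be smaller than $\cost_u(S)$. \qed
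\end{proof}

To obtain such a set $Y$, we start from a nonempty independent set $Y_0\subseteq B_u$. As long as possible, we add a node of $B_u$ whose distance in $H$ from all the nodes already chosen is at least $3$. We call the result a \emph{completion} of $Y_0$. It satisfies the hypothesis of Lemma~\ref{lm:deviation}, and the neighborhood in $H$ of each added node is disjoint from that of every other chosen node. In particular, a completion $Y$ of a single node has $\sum_{y\in Y}\deg_H(y)=|N_H(Y)|$, which gives the following.

\begin{corollary}\label{cor:cost}
Every player $u$ has $\cost_u(S)\le 3n-5+\ex(u)$. \qed
\end{corollary}

Together with the diameter bounds, this settles the two smallest values of $k$.

\begin{theorem}\label{th:poa23}
The PoA of deg2NCG is at most $4$, and that of deg3NCG is at most $5/2$.
\end{theorem}
\begin{proof}
Since $G$ is connected and $n\ge3$, every player $u$ has at least two other nodes within distance $2$. For $k=2$, Theorem~\ref{th:diam2} gives $\ex(u)\le5(n-3)$, and so $\cost_u(S)\le 8(n-2)$ by Corollary~\ref{cor:cost}. For $k=3$, Theorem~\ref{th:diam3} gives $\ex(u)\le2(n-3)$, and so $\cost_u(S)\le5(n-2)$. The claim follows from $n(n-2)<(n-1)^2$ and Lemma~\ref{lm:opt}. \qed
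\end{proof}

For $k\ge4$, Corollary~\ref{cor:cost} already gives a ratio of $3/2+O(1/n)$. A closer look removes the error term.

\begin{theorem}\label{th:poa4}
For $4\le k\le\infty$, the PoA of deg$k$NCG is at most $3/2$.
\end{theorem}
\begin{proof}
The diameter of $G$ is at most $3$, so $B_u=V\setminus\{u\}$ and $\ex(u)=0$ for every $u$. Costs are integers, and by Corollary~\ref{cor:cost} they are at most $3n-5$. Call a player \emph{expensive} if its cost is exactly $3n-5$.

\begin{claim}
If $u$ is expensive, then (a) any two distinct non-adjacent nodes of $H=G-u$ have at least two common neighbors in $H$, and (b) $I_u=\emptyset$.
\end{claim}
\begin{proof}
Suppose that $y,z$ violate (a), and let $Y$ be a completion of $\{y,z\}$. The degrees in $H$ of the nodes of $Y$ add up to at most $|N_H(Y)|+1$, and $|Y|\ge2$. Lemma~\ref{lm:deviation} then gives $\cost_u(S)\le3n-6$, a contradiction.

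By (a), $H$ is connected, and it has at least two nodes. Suppose that $x\in I_u$, and take a completion of $\{x\}$. Lemma~\ref{lm:deviation} gives $\cost_u(S)\le 3n-5-\deg_H(x)\le3n-6$, again a contradiction. \qed
\end{proof}

Suppose that there are four expensive players, and let $u$ be one of them. By (b) they are pairwise non-adjacent, so $\deg(u)\le n-4$. Let $w\ne u$ be a non-neighbor of $u$. Applying (a) to an expensive player different from $u$ and $w$, we see that $u$ and $w$ have at least two common neighbors. Hence the distances from $u$ add up to $2(n-1)-\deg(u)$, and removing an edge $uv$ changes only the distance from $u$ to $v$. If $v$ has another neighbor, this distance grows by at most $2$, so the price of the edge is at most $2$ because $S$ is a NE. If $v$ has no other neighbor, the price is $0$. It follows that
\[
\cost_u(S)\le 2\deg(u)+2(n-1)-\deg(u)\le 3n-6,
\]
which is impossible.

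So at most three players are expensive, and $\SC(S)\le n(3n-6)+3=3(n-1)^2$. The theorem follows from Lemma~\ref{lm:opt}. \qed
\end{proof}

\subsection{Lower bounds}

We look for equilibria in which almost all pairs of nodes are at distance $3$. The following test covers deviations that change any number of edges.

\begin{proposition}\label{prop:test}
Let $S$ be a profile, and suppose that in $G=G(S)$:
\begin{enumerate}
\item[(i)] any two distinct nodes have at most one common neighbor;
\item[(ii)] for every ordered pair $(u,z)$ of distinct non-adjacent nodes there are two paths of the form $u,v,x,z$, with different nodes $x$, in each of which the edge $uv$ is bought by $v$.
\end{enumerate}
Then $S$ is a NE of degNCG.
\end{proposition}
\begin{proof}
By (ii), $G$ has diameter at most $3$. Let $u$ drop its edges towards a set $X\subseteq S_u$, and buy edges towards a set $Z$ of non-neighbors. The prices of the edges it keeps do not change.

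For $v\in X$, let $Q_v$ consist of $v$ and of the neighbors of $v$ at distance $2$ from $u$. By (i), these sets are pairwise disjoint and $|Q_v|\ge\deg(v)-1$. Put $\lambda(w)=d_G(u,w)+1$ if $w$ lies in some $Q_v$, and $\lambda(w)=d_G(u,w)$ otherwise. Then $\lambda(w)\le3$ for all $w$. Moreover, if $G_X$ is the graph left after the drops, then (i) gives $d_{G_X}(u,w)\ge\lambda(w)$. After the purchases, the distance from $u$ to $w$ is therefore at least
\[
\lambda(w)-\sum_{z\in Z}\max\{0,\;\lambda(w)-1-d_G(z,w)\}.
\]

Fix $z\in Z$, and sum its term over all $w$. The node $z$ contributes at most $2$, each neighbor of $z$ at most $1$, and every other node $0$. The two paths given by (ii) survive in $G_X$. Their nodes $x$ thus have $\lambda(x)\le2$, and contribute $0$. So the sum is at most $\deg(z)$.

The distances from $u$ hence grow in total by at least $\sum_{v\in X}(\deg(v)-1)-\sum_{z\in Z}\deg(z)$. This is exactly the amount that $u$ saves on edges, so the deviation does not pay. \qed
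\end{proof}

\begin{theorem}\label{th:lower}
For $2\le k\le\infty$, the PoA of deg$k$NCG is at least $3/2$. Consequently, it equals $3/2$ for $k\ge4$ and for degNCG.
\end{theorem}
\begin{proof}
Fix $0<\epsilon<1/8$, and let $q$ be a large prime. For a point $x$ of the projective plane over $\mathbb{F}_q$, let $x^\perp$ be the line formed by the $q+1$ points orthogonal to $x$ under the standard dot product. The \emph{polarity graph} $\Pi$~\cite{ERS66} has the $q^2+q+1$ points as nodes, and joins distinct points $x,y$ when $y\in x^\perp$. Distinct points give distinct lines, and two lines meet in exactly one point. So $\Pi$ and all its subgraphs satisfy condition~(i) of Proposition~\ref{prop:test}.

\begin{claim}
Any two distinct non-adjacent nodes $u,z$ of $\Pi$ are joined by $q-3$ internally disjoint paths of length $3$.
\end{claim}
\begin{proof}
We have $z\notin u^\perp$ and $u\notin z^\perp$. For $v\in u^\perp$, let $x(v)$ be the common point of $v^\perp$ and $z^\perp$. This map is injective, since for distinct $v,v'\in u^\perp$ the lines $v^\perp$ and $v'^\perp$ meet only in $u$. Let $y$ be the common point of $u^\perp$ and $z^\perp$. Discard the at most four points $v$ with $v\in\{u,y\}$ or $x(v)\in\{z,y\}$. For each remaining point we have $v\in u^\perp\setminus z^\perp$ and $x(v)\in z^\perp\setminus u^\perp$. Hence the sequences $u,v,x(v),z$ are internally disjoint paths. \qed
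\end{proof}

Assign each edge of $\Pi$ to one of its endpoints by a fair coin, and keep each node with probability $\epsilon$, all choices being independent. Let $S$ be the profile induced on the kept nodes, and let $n$ be their number.

Fix an ordered pair $(u,z)$ as in the claim. Each of its $q-3$ paths has, with probability $\epsilon^2/2$ and independently of the others, both inner nodes kept and its first edge assigned to $v$. The probability that fewer than two paths have this property is at most $q(1-\epsilon^2/2)^{q-4}$. There are $O(q^4)$ pairs, so condition~(ii) holds with probability tending to $1$ as $q\to\infty$. By the Chernoff bound, with probability tending to $1$ we also have $n\ge\epsilon q^2/2$, and all degrees are at most $2\epsilon q$.

Take an outcome with all these properties. By Proposition~\ref{prop:test}, $S$ is a NE of degNCG, and hence of every deg$k$NCG. Each player has at most $4\epsilon^2q^2\le8\epsilon n$ other nodes within distance $2$, so $\SC(S)\ge3n(n-1-8\epsilon n)$. By Lemma~\ref{lm:opt}, letting $q\to\infty$ shows that the PoA is at least $\frac32(1-8\epsilon)$. Since $\epsilon$ is arbitrary, the first statement follows. The second one follows from Theorem~\ref{th:poa4}. \qed
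\end{proof}

\section{General prices}\label{sct:general}

We finally let an edge bought towards $v$ cost $p(\deg(v)-1)$, where $p$ is any nonnegative and nondecreasing function on the nonnegative integers. Set
\[
\beta=\sup_{x\ge1}\,p(x)/x .
\]
Then $\beta$ is finite exactly when $p(x)=O(x)$. For linear prices, a constant PoA was known in the unrestricted game~\cite{CLMM17}. The proof of Lemma~\ref{lm:saturated} shows that a profile is a NE of the $2$-local add-only game if and only if $|A(u,v)|\le p(\deg(v))$ whenever $d(u,v)=2$.

\begin{theorem}\label{th:general}
If $\beta<\infty$, then every NE of the $2$-local add-only game has diameter at most $8\beta+5$, and the PoA of the $2$-local game with deletions is at most $9\beta+6$. Conversely, for every integer $L\ge1$ with $L+1<\beta\le\infty$, the $2$-local add-only game has a NE of diameter $L$.
\end{theorem}
\begin{proof}
Let $y_0,\dots,y_t$ be a chain in a NE, with $t\ge1$, and let $W\neq\emptyset$ be the set of nodes adjacent to some $y_j$. By Lemma~\ref{lm:chain}, each node of $W$ lies in at least $t-2$ of the $2t$ sets $A(y_{i-1},y_i)$ and $A(y_i,y_{i-1})$. Each node of $W$ is adjacent to at most two members of the chain. Summing the $2t$ equilibrium conditions, we get
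\[
(t-2)\,|W|\le 2\beta\sum_{j=0}^t\deg(y_j)\le4\beta\,|W|.
\]
Thus $t\le4\beta+2$, and the diameter is at most $8\beta+5$.

In the game with deletions, let $u$ deviate as in Lemma~\ref{lm:deviation}, where $Y$ is a completion of a single node. The edge towards $y$ costs at most $\beta(\deg_H(y)+1)$. The sets $N_H(y)\cup\{y\}$ are disjoint, so $u$ pays at most $\beta(n-1)$ for edges. Its new distance to $w$ is at most $\max\{3,d_G(u,w)+1\}\le8\beta+6$. Hence every player has cost at most $(9\beta+6)(n-1)$ in a NE, while it has cost at least $n-1$ in any profile.

For the converse, choose $h\ge1$ with $p(h)\ge(L+1)h$. Arrange $L+1$ cliques of size $h$ in a row, and join consecutive cliques completely. The graph has diameter $L$ and minimum degree at least $h$. Whenever $d(u,v)=2$, we have $|A(u,v)|\le(L+1)h\le p(h)\le p(\deg(v))$. \qed
\end{proof}

\section{Concluding remarks}\label{sct:conclusions}

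We have shown that degree prices keep the PoA constant even when players can only link to neighbors of their neighbors, and that the PoA of the unrestricted game is $3/2$. The largest diameter of an equilibrium of deg$k$AOG is now known for every $k$: it is $7$ for $k=2$, $5$ for $k=3$, and, by~\cite{CLMM17}, $3$ for $k\ge4$.

We have not determined two of the constants. First, the exact PoA of deg$k$NCG remains open for $k=2$ and $k=3$. By Corollary~\ref{cor:cost}, a ratio bounded above $3/2$ for large $n$ would require a constant fraction of all pairs of nodes to be at distance more than $k$. Second, we have proved the graphs of Theorems~\ref{th:tight2} and~\ref{th:tight3} to be stable only against additions. Once deletions are allowed, the largest diameter for $k=2$ lies between the value $4$ attained in~\cite{CLMM17} and our bound of $7$.

\begin{thebibliography}{99}

\bibitem{AEE06}
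S.~Albers, S.~Eilts, E.~Even-Dar, Y.~Mansour, and L.~Roditty.
On Nash equilibria for a network creation game.
In \emph{Proc. 17th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2006.

\bibitem{ABGL26}
M.~Alimi, D.~Bil\`o, H.~Gawendowicz, and P.~Lenzner.
The price of anarchy of the sum network creation game is not constant.
arXiv:2612.27395, 2026.

\bibitem{ADH13}
N.~Alon, E.~D. Demaine, M.~Hajiaghayi, and T.~Leighton.
Basic network creation games.
\emph{SIAM Journal on Discrete Mathematics}, 27(2), 2013.

\bibitem{BGLP16}
D.~Bil\`o, L.~Gual\`a, S.~Leucci, and G.~Proietti.
Locality-based network creation games.
arXiv:1607.06765, 2016.

\bibitem{BGP11}
D.~Bil\`o, L.~Gual\`a, and G.~Proietti.
Bounded-distance network creation games.
arXiv:1112.4264, 2011.

\bibitem{CLMM17}
A.~Chauhan, P.~Lenzner, A.~Melnichenko, and L.~Molitor.
Selfish network creation with non-uniform edge cost.
In \emph{Proc. 10th Symposium on Algorithmic Game Theory (SAGT)}, 2017. arXiv:1706.10200.

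\bibitem{CL15}
A.~Cord-Landwehr and P.~Lenzner.
Network creation games: Think global -- act local.
arXiv:1506.02616, 2015.

\bibitem{DHM12}
E.~D. Demaine, M.~Hajiaghayi, H.~Mahini, and M.~Zadimoghaddam.
The price of anarchy in network creation games.
\emph{ACM Transactions on Algorithms}, 8(2), 2012.

\bibitem{ERS66}
P.~Erd\H{o}s, A.~R\'enyi, and V.~T. S\'os.
On a problem of graph theory.
\emph{Studia Scientiarum Mathematicarum Hungarica}, 1:215--235, 1966.

\bibitem{FLM03}
A.~Fabrikant, A.~Luthra, E.~Maneva, C.~H. Papadimitriou, and S.~Shenker.
On a network creation game.
In \emph{Proc. 22nd ACM Symposium on Principles of Distributed Computing (PODC)}, pages 347--351, 2003.

\bibitem{Sch26}
C.~Schlegel.
The price of anarchy in the max-distance network creation game is not constant.
arXiv:2609.17395, 2026.

\end{thebibliography}

\end{document}
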